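\documentclass[12pt,reqno]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Linear operators in depth two with arbitrary gates]{WIRE COMPLEXITY OF LINEAR OPERATORS IN DEPTH TWO WITH ARBITRARY GATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a circuit of depth two multiplying a vector by the $n\times n$ Paley matrix over $\F_2$ has $\Omega(n\log^2n)$ wires, even if its gates are arbitrary Boolean functions. The best previous bound for a linear operator in this model, explicit or not, was $\Omega(n(\log n/\log\log n)^2)$. The new bound exceeds the size of optimal superconcentrators of depth two. We also improve the bound $\Omega(\frac nr\log\frac nr)$ for Valiant's circuits with $r$ common bits to $\Omega(\frac nr\log^2\frac nr)$, for $\log^2n\le r\le n/\log^2n$. Both results follow from cancellation in the character sums attached to sparse combinations of columns. We find the exact order of the number of wires that such cancellation forces.
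\end{abstract}

\maketitle

{\bf Key words.} Circuits of depth two, arbitrary gates, linear operators, common bits, character sums, Paley matrix.

\section{Introduction}

We study the computation of linear operators
\begin{align}\label{operator}
x\mapsto Mx,\qquad x\in\F_2^n,
\end{align}
by circuits of depth two. Such a circuit has a layer of middle gates, which read inputs, and a layer of output gates, which read middle gates and inputs. A gate may compute any Boolean function of any number of arguments. We write $W(M)$ for the least number of wires in a circuit of this kind computing \eqref{operator}. Logarithms are to the base $2$, and $c$, $C$ denote positive absolute constants.

Since the gates are arbitrary, counting circuits does not show that $W(M)$ is large for a typical $n\times n$ matrix. The problem of finding linear operators that are hard in this model is therefore open even without the requirement of explicitness (see \cite{JS1}, \cite{JS2} and \cite{D}). As far as we know, the largest lower bound so far comes from the following result of \cite{G}.

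\begin{known}[G\'al, Hansen, Kouck\'y, Pudl\'ak, Viola, 2013]\label{GHKPV}
The least number of wires in a circuit of depth two with arbitrary gates that encodes an asymptotically good binary code of length $n$ is $\Theta\big(n(\log n/\log\log n)^2\big)$.
\end{known}

Its proof, like the earlier ones (see, for instance, \cite{P}), finds many disjoint paths in the graph of the circuit. The reach of such arguments is limited by the next theorem \cite{RT}. Recall that in a superconcentrator any $k$ inputs are joined to any $k$ outputs by $k$ vertex-disjoint paths.

\begin{known}[Radhakrishnan, Ta-Shma, 2000]\label{RTS}
The least number of edges in a superconcentrator of depth two with $n$ inputs and $n$ outputs is $\Theta(n\log^2n/\log\log n)$.
\end{known}

Larger bounds are known in two neighbouring settings. For some bilinear operators, Cherukhin \cite{Ch} and Jukna \cite{J} proved the bound $\Omega(n^{3/2})$ by an entropy method that does not apply to linear operators. For circuits made of parity gates only, Tomar \cite{T} recently obtained explicit bounds of the form $n^{1+c}$; we know of no extension of these to arbitrary gates. With arbitrary gates, Ko \cite{K} proved that some linear operators need $\Omega(n\log^{1/d}n)$ wires in depth $d$. This improved the earlier bounds for $d\ge3$, but not for $d=2$.

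A related measure goes back to Valiant \cite{V}. A circuit of {\it width} $r$ for an $m\times n$ matrix $M$ is a representation
\begin{align}\label{common}
(Mx)_i=g_i\big(h(x),\,x|_{Q_i}\big),\qquad i=1,\dots,m,
\end{align}
where $Q_i\subset\{1,\dots,n\}$, and the map $h:\F_2^n\to\{0,1\}^r$ (the common bits) and the functions $g_i$ are arbitrary. We denote by $\deg_r(M)$ the least possible value of $\max_i|Q_i|$. Pudl\'ak, R\"odl and Sgall \cite{PRS} proved an explicit lower bound of order $\frac nr\log\frac nr$. It is recorded in \cite[Sec.~1.1]{JS2} as the highest one known for an explicit operator, linear or not.

For an odd prime $p$, let $P_p$ be the Paley matrix over $\F_2$. Its rows and columns are indexed by $\F_p$, and its entry $(i,j)$ is $1$ exactly when $i-j$ is a quadratic nonresidue. Our main result is the following.

\begin{theorem}\label{main}
Let the prime $p$ and the integer $n$ be sufficiently large. Then

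(a)\quad $W(P_p)\ge c\,p\log^2p$;

(b)\quad $\deg_r(P_p)\ge c\,\frac pr\log^2p$ for every integer $r$ with $\log^2p\le r\le p^{1/4}$;

(c)\quad for every integer $r$ with $\log^2n\le r\le n/\log^2n$ one can construct, in time polynomial in $n$, an $n\times n$ matrix $M$ with $\deg_r(M)\ge c\,\frac nr\log^2\frac nr$.
\end{theorem}

\begin{remark}
By Theorem \ref{RTS} and Theorem \ref{main} (a), for large $p$ no choice of Boolean gates on an optimal superconcentrator of depth two computes the Paley operator.
\end{remark}

The explicit matrices in Theorem \ref{main} rest on two known results. The first can be found in \cite[Th.~5.41]{LN} and the second in \cite{ABNNR} (see also \cite{NN}).

\begin{known}[Weil, 1948]\label{Weil}
If $p$ is an odd prime and $f\in\F_p[y]$ is a product of $s\ge1$ distinct monic linear factors, then
$$\bigg|\sum_{y\in\F_p}\Big(\frac{f(y)}p\Big)\bigg|\le(s-1)\sqrt p.$$
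\end{known}

\begin{known}[Alon, Bruck, Naor, Naor, Roth, 1992]\label{codes}
Given $N\in\mathbb N$ and $\beta\in(0,1)$, one can construct, in time polynomial in $N/\beta$, an $m\times N$ matrix $G$ over $\F_2$ with $m\le CN\beta^{-3}$ such that
$$\bigg|\sum_{i=1}^m(-1)^{(Gy)_i}\bigg|\le\beta m\quad\text{for every nonzero }y\in\F_2^N.$$
\end{known}

We will see that cancellation of this type is all that the lower bounds require. The {\it weight} of a vector is the number of its nonzero coordinates. Following \cite{NN}, we say that an $m\times n$ matrix $M$ over $\F_2$ is {\it $(k,\beta)$-biased} if
\begin{align}\label{biased}
\bigg|\frac1m\sum_{i=1}^m(-1)^{(Mz)_i}\bigg|\le\beta
\end{align}
for every nonzero $z\in\F_2^n$ of weight at most $k$. This property is preserved when columns are deleted. Our second theorem determines its cost.

\begin{theorem}\label{sharp}
Let $n$ be sufficiently large, $n^{-1/4}\le\beta\le2^{-7}$ and $u:=\log n/\log(1/\beta)$. Then

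(a)\quad every $(n^{1/4},\beta)$-biased $n\times n$ matrix $M$ satisfies
$$W(M)\ge c\,n\Big(\frac{\log n}{\log u}\Big)^2;$$

(b)\quad some $(n^{1/4},\beta)$-biased $n\times n$ matrix is computed by a circuit of depth two with parity gates and at most $Cn(\log n/\log u)^2$ wires.
\end{theorem}

\begin{remark}
For constant $\beta$ the order in Theorem \ref{sharp} is that of Theorem \ref{GHKPV}. The double logarithms disappear precisely when $\beta$ is polynomially small.
\end{remark}

\begin{remark}
We do not prove a bound of the form $n^{1+c}$ for arbitrary gates, and we do not claim that $p\log^2p$ is the true order of $W(P_p)$. Theorem \ref{sharp} (b) shows that a better bound would need more about $P_p$ than the property used here.
\end{remark}

Let us describe the proof and the origin of its ingredients. We give the circuit \eqref{common} a sparse random vector $x$ and look at the outputs $i$ for which $Q_i$ misses the support of $x$. These untouched outputs depend on the common bits only, an observation that underlies the classical bounds of \cite{F} and \cite{PRS}. The images of different sparse vectors are almost orthogonal, so a few common bits cannot produce a sign pattern that correlates with them. In the linear setting, that is, for matrix rigidity, sparse vectors and near-orthogonality were recently used by Alman \cite{A} to go beyond logarithmic rank; see also \cite{CR}, where the Paley matrix is treated. A related use of sparse vectors and balanced codes appears in \cite{BLVW}.

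In the linear setting one also controls the touched outputs, since the error made on $x$ is the sum of the errors made on its coordinates. With arbitrary gates this control is lost, and the set of untouched outputs depends on all of $x$. To overcome this, we divide $x$ into blocks and sieve out the touched outputs by an inclusion--exclusion formula truncated at half the number of blocks, as in Brun's pure sieve. Each term of the sieve leaves half of the blocks free, and near-orthogonality can be applied to them.

\section{Width estimates depending on the bias of the matrix}\label{width}

Fix an $m\times n$ matrix $M$ over $\F_2$. For real functions on $\{1,\dots,m\}$ and for $z\in\F_2^n$ we put
$$\langle\varphi,\psi\rangle:=\frac1m\sum_{i=1}^m\varphi(i)\psi(i),\qquad\|\varphi\|^2:=\langle\varphi,\varphi\rangle,\qquad\chi_z(i):=(-1)^{(Mz)_i}.$$
Thus $\chi_{z+z'}=\chi_z\chi_{z'}$. The standard basis of $\F_2^n$ is denoted by $e_1,\dots,e_n$.

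\begin{lemma}\label{atoms}
Let $Z=e_{j_1}+\dots+e_{j_t}$, where the indices are independent and uniform in $\{1,\dots,n\}$. Then, for every integer $s$ with $1\le s\le t$ and every $z\in\F_2^n$,
$$\Prob(Z=z)\le(s/n)^{s/2}.$$
\end{lemma}

\begin{proof}
Adding an independent summand does not increase the largest atom of a distribution, so we may take $t=s$. If $Z'$ is an independent copy of $Z$, then $\Prob(Z=z)^2\le\Prob(Z+Z'=0)$. A sum of $2s$ basis vectors vanishes only if its indices can be divided into pairs of equal ones. Each fixed pairing has probability $n^{-s}$, and the number of pairings is $1\cdot3\cdots(2s-1)\le s^s$.
\end{proof}

The next lemma is a form of the usual Cauchy--Schwarz argument behind the Johnson bound.

\begin{lemma}\label{predict}
Let $M$ be $(k,\beta)$-biased. Let $Z\in\F_2^n$ be a random vector of weight at most $k/2$ such that $\Prob(Z=z)\le\lambda$ for all $z$. Then, for any map $H:\F_2^n\to\{0,1\}^r$ and any functions $\varphi_\gamma:\{1,\dots,m\}\to[-1,1]$, $\gamma\in\{0,1\}^r$,
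$$\big|\E\langle\varphi_{H(Z)},\chi_Z\rangle\big|^2\le\beta+2^r\lambda.$$
\end{lemma}

\begin{proof}
Put $q_\gamma:=\Prob(H(Z)=\gamma)$. The sums below run over those $\gamma$ for which $q_\gamma>0$. Let $\mu_\gamma:=\E(\chi_Z\mid H(Z)=\gamma)$, and let $Z'$ be a conditionally independent copy of $Z$ given $H(Z)$. Since $\|\varphi_\gamma\|\le1$,
$$\big|\E\langle\varphi_{H(Z)},\chi_Z\rangle\big|^2\le\Big(\sum_\gamma q_\gamma\|\mu_\gamma\|\Big)^2\le\sum_\gamma q_\gamma\|\mu_\gamma\|^2=\E\langle\chi_Z,\chi_{Z'}\rangle.$$
The weight of $Z+Z'$ is at most $k$, so by \eqref{biased} the right-hand side does not exceed $\beta+\Prob(Z=Z')$. It remains to observe that
$$\Prob(Z=Z')=\sum_\gamma\frac1{q_\gamma}\sum_{z:\,H(z)=\gamma}\Prob(Z=z)^2\le2^r\lambda.\qedhere$$
\end{proof}

We now come to the main estimate.

\begin{lemma}\label{key}
Let $a,w\in\mathbb N$ and let $M$ be $(4aw,2^{-7a})$-biased. Suppose that $M$ has a representation \eqref{common} of width $r$ in which
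\begin{align}\label{sparse}
\sum_{i=1}^m|Q_i|\le\frac{mn}{32w}.
\end{align}
Then
\begin{align}\label{keybound}
r\ge\frac{aw}2\log\frac n{aw}-7a.
\end{align}
\end{lemma}

\begin{proof}
Let $I:=\{i:|Q_i|\le n/(16w)\}$. By \eqref{sparse}, $|I|\ge m/2$.

Choose $2aw$ indices independently and uniformly from $\{1,\dots,n\}$ and arrange them in blocks $Y_1,\dots,Y_{2a}$ of length $w$. Let $x\in\F_2^n$ be the sum of the $2aw$ corresponding basis vectors. Put $\tau_b(i):=1$ if some index of $Y_b$ lies in $Q_i$, and $\tau_b(i):=0$ otherwise. For a fixed $i\in I$ the variables $\tau_1(i),\dots,\tau_{2a}(i)$ are independent, and
\begin{align}\label{touch}
\E\,\tau_b(i)\le\frac{w|Q_i|}n\le\frac1{16}.
\end{align}
For $T\subset\{1,\dots,2a\}$ let $\tau_T:=\prod_{b\in T}\tau_b$, and define
$$U:=\prod_{b=1}^{2a}(1-\tau_b),\qquad V:=\sum_{|T|<a}(-1)^{|T|}\tau_T.$$
These functions satisfy the Bonferroni inequality
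\begin{align}\label{bonferroni}
|U-V|\le\sum_{|T|=a}\tau_T.
\end{align}
Indeed, let $\nu:=\sum_b\tau_b(i)$. If $\nu=0$, then $U(i)=V(i)=1$. If $\nu\ge1$, then $U(i)=0$ and
$$|V(i)|=\bigg|\sum_{j<a}(-1)^j\binom\nu j\bigg|=\binom{\nu-1}{a-1}\le\binom\nu a.$$

For $\gamma\in\{0,1\}^r$ put $\sigma_\gamma(i):=(-1)^{g_i(\gamma,0)}$. If $U(i)=1$, then $x|_{Q_i}=0$, and \eqref{common} gives $\chi_x(i)=\sigma_{h(x)}(i)$. Consequently, $U\sigma_{h(x)}\chi_x=U$. Together with \eqref{touch} and \eqref{bonferroni}, this shows that for each $i\in I$
\begin{align*}
\E\big[V(i)\sigma_{h(x)}(i)\chi_x(i)\big]&\ge\E\,U(i)-\E\,|U(i)-V(i)|\\
&\ge\Big(\frac{15}{16}\Big)^{2a}-\binom{2a}a16^{-a}\ge\Big(\frac34\Big)^a-\Big(\frac14\Big)^a\ge2^{-a}.
\end{align*}
Summing over $i\in I$ and dividing by $m$, we get
$$\sum_{|T|<a}(-1)^{|T|}\,\E\big\langle\mathbf 1_I\tau_T\sigma_{h(x)},\chi_x\big\rangle\ge2^{-a-1}.$$
There are at most $2^{2a-1}$ terms on the left. Hence, for some $T$ with $|T|<a$,
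\begin{align}\label{oneterm}
\big|\E\big\langle\mathbf 1_I\tau_T\sigma_{h(x)},\chi_x\big\rangle\big|\ge2^{-3a}.
\end{align}

Fix the blocks $Y_b$, $b\in T$, so that \eqref{oneterm} still holds for the expectation over the other blocks. The function $\tau_T$ is then fixed. Moreover, $x=y+Z$, where $y$ is a fixed vector and $Z$ is a sum of at least $aw$ and at most $2aw$ independent uniform basis vectors. We apply Lemma \ref{predict} with
$$k=4aw,\qquad H(z):=h(y+z),\qquad\varphi_\gamma:=\mathbf 1_I\,\tau_T\,\sigma_\gamma\,\chi_y.$$
By Lemma \ref{atoms} we may take $\lambda=(aw/n)^{aw/2}$. Therefore,
$$2^{-6a}\le2^{-7a}+2^r\Big(\frac{aw}n\Big)^{aw/2}.$$
As $2^{-6a}-2^{-7a}\ge2^{-7a}$, inequality \eqref{keybound} follows.
\end{proof}

\begin{corollary}\label{degree}
Let $r\ge\log^2n$ be an integer and $L:=n/r\ge2^{64}$. If $M$ is $(r,L^{-1/7})$-biased, then
$$\deg_r(M)\ge2^{-15}L\log^2L.$$
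\end{corollary}

\begin{proof}
Take
$$a:=\Big\lfloor\frac{\log L}{49}\Big\rfloor\ge\frac{\log L}{98},\qquad w:=\Big\lceil\frac{8r}{a\log L}\Big\rceil.$$
Then $L^{-1/7}\le2^{-7a}$ and $4aw\le32r/\log L+4a\le r$, so $M$ is $(4aw,2^{-7a})$-biased. If $\deg_r(M)\le n/(32w)$, then Lemma \ref{key} yields
$$r\ge\frac{aw}2\log L-7a\ge\frac{aw}4\log L\ge2r,$$
which is impossible. Finally, $a\log L\le\log^2n\le r$, whence $w\le9r/(a\log L)\le882\,r/\log^2L$. Thus $\deg_r(M)>n/(32w)\ge2^{-15}L\log^2L$.
\end{proof}

\section{The case of circuits of given width}

\begin{lemma}\label{paley}
The matrix $P_p$ is $(p^{1/4},p^{-1/4})$-biased.
\end{lemma}

\begin{proof}
Let $z$ have support $A\subset\F_p$, where $1\le s:=|A|\le p^{1/4}$, and put $f(y):=\prod_{j\in A}(y-j)$. For $i\notin A$ the sign $(-1)^{(P_pz)_i}$ is the Legendre symbol of $f(i)$, while for $i\in A$ this symbol is zero. By Theorem \ref{Weil},
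$$\bigg|\sum_{i\in\F_p}(-1)^{(P_pz)_i}\bigg|\le(s-1)\sqrt p+s\le s\sqrt p\le p^{3/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Here $p^{3/4}\le L:=p/r\le p$. By Lemma \ref{paley}, the matrix $P_p$ is $(r,L^{-1/7})$-biased, and Corollary \ref{degree} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We use the composition from \cite{NN}. Let $l:=\lceil\log(n+1)\rceil$ and take distinct nonzero elements $\alpha_1,\dots,\alpha_n$ of $\F_{2^l}$. Let $B$ be the $rl\times n$ binary matrix whose $j$-th column is $(\alpha_j,\alpha_j^2,\dots,\alpha_j^r)$, written in a basis of $\F_{2^l}$ over $\F_2$. By the Vandermonde determinant, $Bz\ne0$ for every nonzero $z$ of weight at most $r$.

Put $L:=n/r$, and let $G$ be given by Theorem \ref{codes} with $N=rl$ and $\beta=L^{-1/7}$. Then $GB$ is $(r,L^{-1/7})$-biased. Since $l\le2\log n\le2\sqrt L$, the number of its rows is at most
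$$Crl\,L^{3/7}\le2Cn\,L^{-1/14}\le n$$
for large $n$. Corollary \ref{degree} gives the required bound for $GB$. We obtain $M$ by appending zero rows, which does not decrease $\deg_r$.
\end{proof}

\section{The case of circuits of unrestricted width}

Now the number of middle gates is arbitrary and every wire is counted. We show that many wires are incident to gates of each of many different sizes. Given a size $D$, much larger gates are few and can serve as common bits, while much smaller gates create only small sets $Q_i$. Most gates of intermediate size are removed by passing to a subset of the inputs. This division, and the random choice of the intermediate gates to be kept, follow the arguments of \cite{RT} and \cite{G}. Lemma \ref{key} takes the place of the connectivity property used there.

Throughout this section $n$, $\beta$, $u$ and $M$ are as in Theorem \ref{sharp} (a). Note that $4\le u\le\log n$. We put
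\begin{align}\label{defd}
d:=\frac{\log n}{64\log u}\le\frac{\log n}{128},\qquad\psi(y):=\min\Big\{1,\;u^2y,\;\frac{u^2}y\Big\},\quad y>0.
\end{align}
All conditions that $n$ be large are uniform in $\beta$. In particular, we may assume that $d\ge2$.

Take a circuit for $M$ with $W(M)$ wires, and insert an identity gate into each wire that joins an input directly to an output. Delete the isolated middle gates. If $N_v$ denotes the number of wires incident to a middle gate $v$, then
\begin{align}\label{total}
\sum_vN_v\le2W(M).
\end{align}

\begin{lemma}\label{scale}
For every $D$ with $n^{7/8}\le D\le n^{15/16}$,
$$\sum_vN_v\,\psi(N_v/D)>dn.$$
\end{lemma}

\begin{proof}
Suppose that the sum is at most $dn$. Put $R:=dn/(u^2D)$, so that $R\ge4d$ for large $n$. Call a middle gate {\it heavy} if $N_v>u^2D$, {\it light} if $N_v<D/u^2$, and {\it medium} otherwise. A gate of these three kinds contributes to the sum $u^2D$, $u^2N_v^2/D$ and $N_v$, respectively. Hence there are at most $R$ heavy gates, and
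\begin{align}\label{classes}
\sum_{v\text{ medium}}N_v\le dn,\qquad\sum_{v\text{ light}}N_v^2\le\frac{dnD}{u^2}.
\end{align}
In particular, there are at most $u^4R$ medium gates.

Call an input {\it good} if it feeds at most $4d$ medium gates and starts at most $4dD/u^2$ paths that go through a light gate to an output. At most $N_v^2$ input--output paths pass through a gate $v$. So, by \eqref{classes} and Markov's inequality, at least $n/2$ inputs are good.

We claim that there are a set $\mathcal T$ of at most $3R$ medium gates and a set $X$ of at least $\sqrt n$ good inputs such that every medium gate fed by $X$ belongs to $\mathcal T$. If there are at most $3R$ medium gates, we take all of them. Otherwise let $\mathcal T$ be a uniformly random set of $\lceil2R\rceil$ medium gates. The probability that it contains all the medium gates fed by a given good input is at least
$$\Big(\frac{2R-4d}{u^4R}\Big)^{4d}\ge u^{-16d}=n^{-1/4}.$$
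Thus for some $\mathcal T$ this happens for at least $n^{3/4}/2\ge\sqrt n$ good inputs, and the claim is proved.

Set the inputs outside $X$ to zero. The circuit then computes the $n\times|X|$ submatrix $M_X$ of $M$, and the medium gates outside $\mathcal T$ become constant. Let $h$ list the values of the heavy gates and of the gates in $\mathcal T$. Let $Q_i$ consist of the inputs in $X$ that are joined to the $i$-th output through a light gate. This gives a representation \eqref{common} of $M_X$ with
\begin{align}\label{restricted}
r\le4R=\frac{4dn}{u^2D},\qquad\sum_{i=1}^n|Q_i|\le\frac{4dD}{u^2}\,|X|.
\end{align}

Choose
$$a:=\Big\lfloor\frac{\log(1/\beta)}7\Big\rfloor\ge\frac{\log n}{14u},\qquad w:=\Big\lfloor\frac{u^2n}{128\,dD}\Big\rfloor\ge\frac{u^2n}{256\,dD}.$$
The two inequalities hold because $\beta\le2^{-7}$ and $n/D\ge n^{1/16}$. We have $\beta\le2^{-7a}$ and, for large $n$, $4aw\le n^{1/8}\log^3n\le n^{1/4}$. So $M_X$ is $(4aw,2^{-7a})$-biased. By \eqref{restricted}, also $\sum_i|Q_i|\le n|X|/(32w)$. Since $|X|/(aw)\ge n^{1/4}$, Lemma \ref{key} gives
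$$\frac{4dn}{u^2D}\ge r\ge\frac{aw}8\log n-7a\ge\frac{aw}{16}\log n\ge\frac{un\log^2n}{2^{16}\,dD}.$$
It follows that $d^2\ge2^{-18}u^3\log^2n\ge2^{-12}\log^2n$, which contradicts \eqref{defd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (a)]
For every $y>0$ exactly one of the numbers $yu^{-4j}$, $j\in\mathbb Z$, lies in $[u^{-2},u^2)$. Estimating the terms on each side of it by a geometric progression, we find
\begin{align}\label{overlap}
\sum_{j\in\mathbb Z}\psi(yu^{-4j})\le1+\frac2{1-u^{-4}}<4.
\end{align}
The interval $[n^{7/8},n^{15/16}]$ contains at least $d-1\ge d/2$ numbers of the form $D=u^{4j}$. We add the inequalities of Lemma \ref{scale} for these $D$ and use \eqref{overlap} and \eqref{total}:
$$\frac{d^2n}2\le4\sum_vN_v\le8W(M).$$
Hence $W(M)\ge2^{-16}n(\log n/\log u)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
By Lemma \ref{paley}, Theorem \ref{sharp} (a) applies to $P_p$ with $n=p$, $\beta=p^{-1/4}$ and $u=4$.
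\end{proof}

\section{Proof of Theorem 2 (b)}

The construction is random. As with the range detectors of \cite{G}, each range of weights is served by its own family of middle gates.

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
Put
$$\rho:=\lceil u^{1/4}\rceil\ge2,\qquad b:=\Big\lceil\frac{16\log n}{\log\rho}\Big\rceil,\qquad t:=\Big\lceil2^{13}\rho^2\ln\frac2\beta\Big\rceil.$$
For each integer $j\ge0$ with $\rho^j\le n^{1/4}$ we form a family $\mathcal G_j$ of middle parity gates. It consists of $b$ groups of $R_j:=2^{12}\rho^{j+2}$ gates each. Every input is wired to one uniformly random gate of every group, all the choices being independent.

Let $z$ have weight $s$ with $1\le s\le n^{1/4}$, and choose $j$ so that $\rho^j\le s<\rho^{j+1}$. Fix a group of $\mathcal G_j$ and reveal, one at a time, the gates assigned to the $s$ nonzero coordinates of $z$. Say that a step is a collision if its gate has occurred before. Whatever the previous steps were, this has probability at most $s/R_j\le2^{-12}\rho^{-1}$. Call the group bad for $z$ if there are more than $s/4$ collisions. The probability of this event is at most
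$$2^s\big(2^{-12}\rho^{-1}\big)^{s/4}\le\tfrac14\,\rho^{-s/4}.$$
The groups are independent, so at least $b/2$ of them are bad with probability at most
$$2^b\Big(\tfrac14\,\rho^{-s/4}\Big)^{b/2}=\rho^{-sb/8}\le n^{-2s}.$$
There are at most $n^s$ vectors of weight $s$, and $\sum_{s\ge1}n^{-s}<1$. We can therefore fix the wiring so that, for every such $z$, fewer than half of the groups of the corresponding family are bad.

In a group that is not bad, at least $s/2$ gates receive exactly one nonzero coordinate of $z$ and so take the value $1$. In any group at most $s$ gates take the value $1$. Thus the proportion $\delta(z)$ of gates of $\mathcal G_j$ equal to $1$ on the input $z$ satisfies
\begin{align}\label{density}
2^{-14}\rho^{-2}\le\frac s{4R_j}\le\delta(z)\le\frac s{R_j}\le\frac12.
\end{align}

Now let each of the $n$ outputs choose $t$ gates from every family, independently and uniformly with repetition, and compute the sum modulo $2$ of all the chosen gates. Denote the resulting matrix by $M$. For a fixed $z$ as above the signs $(-1)^{(Mz)_i}$, $i=1,\dots,n$, are independent. The mean of each is a product of factors of modulus at most $1$, one for each family. By \eqref{density}, the factor that comes from $\mathcal G_j$ satisfies
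$$0\le\big(1-2\delta(z)\big)^t\le\exp\big(-2^{-13}\rho^{-2}t\big)\le\frac\beta2.$$
By Hoeffding's inequality, \eqref{biased} fails for this $z$ with probability at most
$$2\exp(-\beta^2n/8)\le2\exp(-\sqrt n/8).$$
The number of vectors $z$ is at most $(n+1)^{n^{1/4}}$. So, for large $n$, some choice makes $M$ an $(n^{1/4},\beta)$-biased matrix.

It remains to count the wires. Each family accounts for at most $n(b+t)$ of them. Since $\log\rho\ge\frac14\log u$, both $b$ and the number of families are $O(\log n/\log u)$. Since $\rho\le2u^{1/4}$ and $\log(1/\beta)=(\log n)/u$,
$$t=O\Big(\frac{\log n}{\sqrt u}\Big)=O\Big(\frac{\log n}{\log u}\Big).$$
The circuit therefore has $O\big(n(\log n/\log u)^2\big)$ wires.
\end{proof}

\end{document}
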